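\documentclass[12pt,oneside]{article}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\newcommand{\De}{\Delta}
\newcommand{\ep}{\epsilon}
\newcommand{\io}{\iota}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cN}{{\mathcal N}}

\begin{document}

\title{The topology of generalized subword order\\ and of separable permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a formula for the homotopy type of every interval in generalized subword order. Its Euler characteristic yields the M\"obius function formulas of Sagan and Vatter and of McNamara and Sagan. In particular, every interval of compositions is a wedge of spheres, one for each normal embedding. The formula also applies to direct and skew sums of permutations, and shows that every interval of separable permutations is a wedge of spheres. We then prove the conjecture of McNamara and Steingr\'{\i}msson that such an interval is shellable if and only if it has no disconnected subinterval of rank at least three.
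\end{abstract}

Write $A^*$ for the free monoid of words $w=w(1)w(2)\ldots w(n)$ over an alphabet $A$, and $\ep$ for the empty word. When the alphabet is a poset $P$, {\it generalized subword order\/} on $P^*$ has $u\le w$ if $u$ can be obtained from $w$ by deleting some letters and replacing others by smaller ones. An antichain gives ordinary subword order, and the chain $\bbP$ of positive integers gives the composition poset. We assume that each letter has finitely many letters below it, so that all intervals are finite.

The M\"obius function $\mu$ of subword order was found by Bj\"orner~\cite{bjo:mfs}. Sagan and Vatter~\cite{sv} found it for $\bbP^*$, and more generally when $P$ is a rooted forest, as a signed count of normal embeddings. After Tomie~\cite{tom} had settled a further case, McNamara and Sagan~\cite{msa} gave a formula for every $P$.

Now $\mu(u,w)$ is only the reduced Euler characteristic of the {\it order complex\/} $\De(u,w)$, whose faces are the chains of the open interval $(u,w)$. Less is known about the complex itself. McNamara and Sagan showed that it is a wedge of spheres when $P$ has rank at most one. McNamara and Steingr\'{\i}msson~\cite{mst} showed that it is shellable when $P$ is a rooted forest and $[u,w]$ has no disconnected subinterval of rank at least three. In both cases the homology is confined to the top dimension, which already fails for the interval $[322,3322]$ of compositions. Our first main result gives the homotopy type for every $P$ and every interval.

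Compositions can be identified with layered permutations under pattern containment. These belong to the larger class of {\it separable\/} permutations, which are built from the permutation $1$ by direct and skew sums. Burstein, Jel\'{\i}nek, Jel\'{\i}nkov\'a and Steingr\'{\i}msson~\cite{bjjs} extended the theorem of Sagan and Vatter to this class. McNamara and Steingr\'{\i}msson~\cite{mst} conjectured that their criterion for shellability extends as well. Our second main result is a proof of this conjecture.

We proceed as follows. Section~\ref{som} introduces a class of orders which includes both words and permutations, and states the homotopy formula as Theorem~\ref{main}. It is proved in Section~\ref{pcw} and specialized in Section~\ref{csp}. Section~\ref{sfc} states the shellability result, Theorem~\ref{shell}, and sets up the induction which is carried out in Section~\ref{ssp}. The last section lists some questions that remain.

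\section{Splitting orders and marked embeddings}
\label{som}

Call a partial order on $A^*$ a {\it splitting order\/} if $\ep$ is its minimum, its intervals are finite, and for all words $u,v,z$
\begin{equation}\label{split}
u\le vz\quad\Longleftrightarrow\quad \mbox{$u=pq$ for some $p\le v$ and $q\le z$.}
\end{equation}
Since $A^*$ is cancellative, concatenation is then strictly increasing in each argument. In particular, a word is greater than each of its proper factors. A letter which covers $\ep$ is an {\it atom}.

Generalized subword order is a splitting order. For another example, order all permutations, including the empty one, by letting $u\le w$ if some subsequence of $w$ is in the same relative order as $u$. Such a subsequence is an {\it occurrence\/} of $u$. The {\it direct sum\/} $v\oplus z$ consists of a copy of $v$ followed by a copy of $z$ on larger values. In the {\it skew sum\/} $v\ominus z$ the copy of $z$ is on smaller values. Under either operation the permutations form a free monoid whose letters are the indecomposable ones, and~\eqref{split} holds. Here a long word can lie below a single letter, as in $1\oplus1\le231$.

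An {\it embedding\/} of $u$ into $w=w(1)\ldots w(n)$ is a factorization $u=\eta(1)\ldots\eta(n)$ into possibly empty words with $\eta(i)\le w(i)$ for all $i$. In $P^*$ this is the usual notion, with $\ep$ in place of $0$. Call a position $i\ge2$ a {\it repeat\/} if $w(i)=w(i-1)$. The formula which we will refine is the following.

\begin{theorem}[McNamara and Sagan~\cite{msa}]\label{msa}
For $u\le w$ in $P^*$,
$$
\mu(u,w)=\sum_\eta\prod_{i=1}^n
\begin{cases}
\mu(\eta(i),w(i))+1&\mbox{if $i$ is a repeat and $\eta(i)=\ep$,}\\
\mu(\eta(i),w(i))&\mbox{otherwise,}
\end{cases}
$$
where $\eta$ ranges over the embeddings of $u$ into $w$.\qed
\end{theorem}

A {\it marked embedding\/} is a pair $(\eta,M)$, where $\eta$ is an embedding and $M$ is a set of positions, such that
\begin{enumerate}
\item $\eta(i)=w(i)$ whenever $i$ is a repeat and $w(i)$ is an atom, and
\item every $i\in M$ is a repeat with $\eta(i)=\ep$.
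\end{enumerate}
Suppose $u<w$, and let $i_1,\ldots,i_r$ be the positions where $\eta(i)\ne w(i)$. Using $*$ for join and $\Sigma$ for suspension, define
$$
X(\eta,M)=\Sigma^{r-1}(K_{i_1}*\cdots*K_{i_r}),\qquad
K_i=\begin{cases}S^0&\mbox{if $i\in M$,}\\ \De(\eta(i),w(i))&\mbox{if $i\notin M$.}\end{cases}
$$
As usual the empty complex is the sphere $S^{-1}$ and is the identity for the join.

By a {\it wedge\/} of complexes we mean a space built by attaching them one at a time, in some order, each at a single point. The wedge of no complexes is a point. The choice of attaching points does not affect the homotopy type if the summands are connected, and it never affects the homology or the homotopy type of the suspension. We write $X\simeq\bigvee X_j$ if $X$ is homotopy equivalent to some wedge of the $X_j$.

\begin{theorem}\label{main}
If $u<w$ in a splitting order, then
$$
\De(u,w)\simeq\bigvee_{(\eta,M)}X(\eta,M),
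$$
where $(\eta,M)$ ranges over the marked embeddings of $u$ into $w$.
\end{theorem}

To illustrate, take $u=322$ and $w=3322$ in $\bbP^*$. Each of the four embeddings has one empty position. If it is unmarked then $X(\eta,M)$ is contractible, because $\De(\ep,2)$ and $\De(\ep,3)$ are. It can be marked only in $(3,\ep,2,2)$ and $(3,2,2,\ep)$, and these give $\De(322,3322)\simeq S^0\vee S^1$.

\section{Proof by cutting words in two}
\label{pcw}

We apply topological terms to a poset $Q$ through its order complex $\De(Q)$, so that a poset with a minimum is contractible. We need four standard facts about finite posets and complexes. The first three can be found in~\cite[\S10]{bjo:tm}.
\begin{enumerate}
\item[(T1)] Order-preserving maps $f,f':R\to Q$ with $f\le f'$ are homotopic. The usual prism homotopy keeps each chain $\sigma$ inside $\De(f(\sigma)\cup f'(\sigma))$.
\item[(T2)] (Quillen~\cite{qui}) An order-preserving map $f:R\to Q$ is a homotopy equivalence if every {\it fiber\/} $f^{-1}(Q_{\ge x})$ is contractible.
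\item[(T3)] Assign to each nonempty face $\sigma$ of a complex a contractible subcomplex $C(\sigma)$ of another, preserving inclusions. Then any two maps which send each $\sigma$ into $C(\sigma)$ are homotopic.
\item[(T4)] (Walker~\cite{wal}) If $p<v$ and $q<z$, the open interval from $(p,q)$ to $(v,z)$ in the product order is homeomorphic to $\Sigma(\De(p,v)*\De(q,z))$.
\end{enumerate}
Recall also that a union of subcomplexes, each meeting the union of its predecessors in a contractible complex, is homotopy equivalent to a wedge of them. It follows that joins and suspensions distribute over wedges up to homotopy.

Fix a factorization $w=vz$ with $v$ and $z$ nonempty. We will compare the words below $w$ with pairs below $(v,z)$. A related map, from a poset of embeddings onto an interval, was studied by Smith~\cite{smi}. For $x<w$ consider the following subposets of $[\ep,v]\times[\ep,z]$:
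$$
F_x=\{(p,q)\ |\ x\le pq<w\},\qquad E_x=\{(p,q)\ |\ x<pq<w\}.
$$
The condition $pq<w$ excludes only $(v,z)$. A {\it cut\/} of $x$ is a pair $(p,q)\le(v,z)$ with $pq=x$. Let $L(p,q)$ be the order complex of the open interval from $(p,q)$ to $(v,z)$. Finally, if $v=v'a$ and $z=az'$ for some letter $a$, put $w^-=v'az'$. Otherwise $w^-$ is undefined, and every word counts as different from it.

\begin{lemma}[Cut Lemma]\label{cut}
Let $x<w$.
\begin{enumerate}
\item If $x\ne w^-$, then $F_x$ is contractible and $\De(E_x)\simeq\bigvee L(p,q)$, where the wedge is over the cuts of $x$.
\item If $x=w^-$, then its cuts are $(v',z)$ and $(v,z')$, and $F_x$ has the two components $[v',v)\times\{z\}$ and $\{v\}\times[z',z)$. So $\De(E_x)=L(v',z)\sqcup L(v,z')$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $x=p_iq_i$ where $p_i$ has $i$ letters. The $p_i$ increase and the $q_i$ decrease, so the indices for which $(p_i,q_i)$ is a cut form an interval. It is nonempty by~\eqref{split}. For each such $i$ let $U_i$ be the half-open interval $[(p_i,q_i),(v,z))$. By~\eqref{split} these upper sets cover $F_x$, and so their order complexes cover $\De(F_x)$.

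For $i<j$ we have $U_i\cap U_j=[(p_j,q_i),(v,z))$. Hence $U_j$ meets the union of its predecessors in $U_{j-1}\cap U_j$. This intersection has a minimum unless $(p_j,q_{j-1})=(v,z)$, which forces $x=w^-$. Thus $F_x$ is contractible when $x\ne w^-$. To pass to $E_x$ one removes the minimum of each $U_i$. This leaves $L(p_i,q_i)$ and does not change the intersections, proving the first part.

If $x=w^-$ then the two listed pairs are cuts. There are no others, since a longer prefix would exceed $v$ and a longer suffix would exceed $z$. The two sets $U_i$ are as stated, and are disjoint.
\end{proof}

Concatenation maps $E_u$ to $(u,w)$, and its fibers are the $F_x$. So (T2) gives
\begin{equation}\label{easy}
\De(u,w)\simeq\De(E_u)\qquad\mbox{unless $u<w^-$.}
\end{equation}
The exceptional fiber is the main difficulty. We will only have to face it when $v=a$ is a single letter which is not an atom. Then $z=az'$ and $w^-=z$.

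\begin{lemma}[Lowering Lemma]\label{lower}
Let $a$ be a letter, let $b$ be a word with $\ep<b<a$, and let $z=az'$. There is an order-preserving map $h:[\ep,z]\to[\ep,z]$ such that
$$
h(x)\le x<a\,h(x)\qquad\mbox{and}\qquad h(x)\le bz'.
$$
\end{lemma}
\begin{proof}
Write $x=px^\flat$ where $p$ is the longest prefix of $x$ with $p\le a$. By~\eqref{split}, $x\le aq$ holds exactly when $x^\flat\le q$. So $x\mapsto x^\flat$ preserves order and $x^\flat\le z'$. Note that $p=a$ if $x$ begins with the letter $a$, and $p<a$ otherwise. Set
$$
h(x)=\begin{cases}bx^\flat&\mbox{if $x$ begins with $a$,}\\ x^\flat&\mbox{otherwise.}\end{cases}
$$
The three inequalities are immediate in both cases.

If $x\le y$, then $h(x)\le h(y)$ is clear unless $x$ begins with $a$ and $y$ does not. In that case $y=py^\flat$ with $p<a$, and no nonempty prefix of $x$ lies below $p$. So~\eqref{split} gives $h(x)\le x\le y^\flat=h(y)$.
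\end{proof}

\begin{proposition}\label{double}
Let $v=a$ be a letter which is not an atom, let $z=az'$, and let $u<z$. Then
$$
\De(u,az)\simeq\De(E_u)\vee\Sigma^2\De(u,z).
$$
\end{proposition}
\begin{proof}
The components of $F_z$ are $V_1=[\ep,a)\times\{z\}$ and $V_2=\{a\}\times[z',z)$. If $z<x<w$ then $F_x$ is a contractible subposet of $F_z$, so it lies in one component $V_i$. Call $i$ the {\it type\/} of $x$. Comparable elements have nested fibers and so have the same type.

Form a poset $Q$ from $(u,w)$ by replacing $z$ with three elements $z_0,z_1,z_2$, all lying above $(u,z)$. Put $z_0$ below $z_1$, $z_2$ and all of $(z,w)$. For $i=1,2$ put $z_i$ below the elements of type $i$. Every fiber of the natural map $Q\to(u,w)$ has a minimum, so $\De(Q)\simeq\De(u,w)$.

Let $Q'=Q-\{z_0\}$. Define $f:E_u\to Q'$ by $f(\ep,z)=z_1$, $f(a,z')=z_2$, and $f(p,q)=pq$ for all other pairs. This map preserves order. Its fibers are $V_1$, $V_2$, and the $F_x$ with $x\ne z$, so it is a homotopy equivalence.

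Now $\De(Q)$ is obtained from $\De(Q')$ by attaching a cone over the link of $z_0$. The part of $Q$ above $z_0$ has two components, with minima $z_1$ and $z_2$. So this link deformation retracts to
$$
Y=\De(u,z)*\{z_1,z_2\}=\Sigma\De(u,z).
$$
Attaching a cone along a null-homotopic map wedges on the suspension of its domain. Hence it suffices to show that the inclusion $Y\to\De(Q')$ is null-homotopic.

Choose $b$ and $h$ as in the Lowering Lemma. For $x$ in the half-open interval $[u,z)$ consider
\begin{equation}\label{zigzag}
(b,z)\ \ge\ (b,x)\ \le\ (a,x)\ \ge\ (a,h(x))\ \le\ (a,bz').
\end{equation}
Each of these pairs is strictly below $(a,z)$, and its product is strictly greater than $x$. Thus each lies in $E_u$, even when $x=u$. So~\eqref{zigzag} is a sequence of five order-preserving maps $[u,z)\to E_u$, of which the first and last are constant. By (T1) it yields a map
$$
\Phi:\Sigma\De([u,z))\longrightarrow\De(E_u)
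$$
which sends the two suspension points to $(b,z)\in V_1$ and $(a,bz')\in V_2$. Identify these two suspension points with $z_1$ and $z_2$, so that the domain of $\Phi$ contains $Y$. This domain is contractible because $[u,z)$ has a minimum. Therefore the restriction of $f\Phi$ to $Y$ is null-homotopic.

Finally, let $\sigma$ be a nonempty face of $Y$ with least element $x$. If $x\in(u,z)$ then $\Phi(\sigma)\subseteq\De(F_x)$ by (T1), and if $x=z_i$ then $\Phi(\sigma)\in V_i$. So both $f\Phi$ and the inclusion send $\sigma$ into the cone $\De(Q'_{\ge x})$. By (T3) they are homotopic, and we are done.
\end{proof}

\noindent{\it Proof (of Theorem~\ref{main}).}
We induct on the number $n$ of letters of $w$. The case $n=1$ is a tautology. If $w=a^n$ for an atom $a$, then $[\ep,w]$ is a chain. So $\De(u,w)$ is empty for $u=a^{n-1}$ and contractible otherwise. This agrees with the theorem, since there is a single marked embedding in the former case, with $X(\eta,M)$ empty, and none in the latter.

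In all other cases write $w=vz$ as follows. If the first letter $a$ of $w$ is an atom, let $v$ be the longest prefix which is a power of $a$. If not, let $v=a$. Then $z\ne\ep$, and $w^-$ is defined only when $a$ is not an atom and $z$ begins with $a$.

Consider first the marked embeddings in which the first position of $z$ is unmarked. Such an embedding consists of a cut $(p,q)$ of $u$ together with marked embeddings of $p$ into $v$ and of $q$ into $z$. Now $L(p,q)$ is $\De(q,z)$ if $p=v$, is $\De(p,v)$ if $q=z$, and is given by (T4) otherwise. By induction and distributivity, $L(p,q)$ is homotopy equivalent to a wedge of the $X(\eta,M)$ belonging to that cut.

The first position of $z$ can be marked only if $w^-$ is defined, in which case $w^-=z$. Deleting that position is then a bijection from the marked embeddings which mark it to all marked embeddings of $u$ into $z$. There are three cases.

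If $w^-$ is undefined or $u\not\le z$, there are no such embeddings. The theorem follows from~\eqref{easy} and the first part of the Cut Lemma.

If $u=w^-$, there is one such embedding, and it contributes $S^0$. By~\eqref{easy} and the Cut Lemma, $\De(u,w)\simeq L(\ep,z)\sqcup L(a,z')$. For $\ep<b<a$ the two pieces contain $(b,z)$ and $(a,bz')$, so they are nonempty. Their disjoint union is therefore a wedge of the two pieces and $S^0$.

If $u<w^-$, the extra mark replaces each $X(\eta,M)$ by $\Sigma(S^0*X(\eta,M))=\Sigma^2X(\eta,M)$. By induction these complexes account for $\Sigma^2\De(u,z)$. So Proposition~\ref{double} and the Cut Lemma complete the proof.\qed

\section{Compositions and separable permutations}
\label{csp}

We start with the setting of Sagan and Vatter. The poset $P$ is a {\it rooted forest\/} if $[\ep,a]$ is a chain for each letter $a$. Let $a^-$ be the element covered by $a$ in this chain. An embedding $\eta$ is {\it normal\/} in the sense of~\cite{sv} if
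\begin{enumerate}
\item each $\eta(i)$ is $w(i)$, $w(i)^-$, or $\ep$, and
\item $\eta(i)\ne\ep$ when $w(i)$ is an atom and $i$ is a repeat, and also when $w(i)$ is not an atom and $i$ is not a repeat.
\end{enumerate}
Let $d(\eta)$ count the positions with $\eta(i)=w(i)^-$. Let $D(\eta)$ count those where $\eta(i)=\ep$ and $w(i)$ is not an atom. The main theorem of~\cite{sv} says that $\mu(u,w)=\sum(-1)^{d(\eta)}$, summed over normal embeddings.

\begin{corollary}\label{forest}
If $P$ is a rooted forest and $u<w$ in $P^*$, then
$$
\De(u,w)\simeq\bigvee_\eta S^{\,d(\eta)+2D(\eta)-2},
$$
where $\eta$ ranges over the normal embeddings of $u$ into $w$.
\end{corollary}
\begin{proof}
An unmarked $K_i$ is empty if $\eta(i)=w(i)^-$ and contractible otherwise. So $X(\eta,M)$ is contractible unless $\eta$ is normal and $M$ is exactly the set counted by $D(\eta)$. In that case it is $\Sigma^{d(\eta)+D(\eta)-1}S^{D(\eta)-1}$.
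\end{proof}

For compositions these are the dimensions of the critical cells found in~\cite{sv}. So the Morse matching of that paper is perfect, and cancellation in the formula for $\mu$ never comes from cancellation in homology.

One can also tell which spheres lie in which component. The Cut Lemma and~\eqref{easy} give, for any letter $a$ in any splitting order,
\begin{equation}\label{comp}
\De(v'az',v'aaz')\simeq\De(v',v'a)\sqcup\De(z',az').
\end{equation}
In rank at least three, a $0$-sphere in Corollary~\ref{forest} must have $d(\eta)=0$ and $D(\eta)=1$. So every disconnected interval has the form in~\eqref{comp}, and repeated use of that equation reduces to connected intervals.

Returning to an arbitrary splitting order, we next record the reduced Betti numbers $\tilde b_d$ over a field. Noncommutative generating functions, which Bj\"orner and Sagan~\cite{bs} used for $\mu$, are convenient here. With $t$ a central variable, let
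$$
B(w)=w+\sum_{u<w}\ \sum_{d\ge-1}\tilde b_d(\De(u,w))\,t^{d+2}\,u.
$$

\begin{corollary}\label{betti}
We have $B(w)=B_1B_2\cdots B_n$, where
$$
B_i=\begin{cases}
B(w(i))&\mbox{if $i$ is not a repeat,}\\
w(i)&\mbox{if $i$ is a repeat and $w(i)$ is an atom,}\\
B(w(i))+t^2\ep&\mbox{otherwise.}
\end{cases}
$$
\end{corollary}
\begin{proof}
The polynomial $\sum_d\tilde b_d\,t^{d+2}$ is additive over wedges and equals $t^2$ for $S^0$. By the K\"unneth formula, its value on $X(\eta,M)$ is the product of its values on the $K_i$.
\end{proof}

Setting $t=-1$ recovers Theorem~\ref{msa}. Two more consequences will be needed below. Comparing coefficients, we have
\begin{equation}\label{ineq}
B(vz)\ge B(v)z,\qquad B(vz)\ge vB(z),
\end{equation}
and $B(aa)\ge t^2a$ for any letter $a$ which is not an atom. The first and last of these hold because $B_i\ge w(i)$. The second follows from the first, since reversing all words gives another splitting order.

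From now on we deal with permutations, and $|w|$ denotes the number of entries of $w$. This is the rank function for pattern containment. Recall that patterns of separable permutations are separable.

\begin{corollary}\label{sep}
If $u<w$ and $w$ is separable, then $\De(u,w)$ is homotopy equivalent to a wedge of spheres. The total number of spheres is at most the number of occurrences of $u$ in $w$.
\end{corollary}
\begin{proof}
This is clear for $w=1$. Otherwise $w$ has at least two letters with respect to $\oplus$ or $\ominus$, and we apply Theorem~\ref{main} and induction. Since $1$ is the only atom, $\De(\ep,a)$ is a cone for every other letter $a$. So each $\eta$ has at most one marking for which $X(\eta,M)$ is not contractible. That complex is a wedge of spheres. Their number is at most the product over $i$ of the number of occurrences of $\eta(i)$ in $w(i)$. The sum of these products counts the occurrences of $u$ in $w$.
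\end{proof}

The same bound was proved for $|\mu(u,w)|$ in~\cite{bjjs}.

\section{Shellable families of chains}
\label{sfc}

A pure complex is {\it shellable\/} if its facets can be ordered so that each has a unique minimal face not contained in an earlier facet. An interval $[x,y]$ is called shellable or disconnected when $\De(x,y)$ is.

We first describe the obstructions. Start with the pairs $(e,e\oplus e)$ with $e$ sum indecomposable and the pairs $(e,e\ominus e)$ with $e$ skew indecomposable, where $|e|\ge3$ in both cases. A {\it duplication\/} is any pair obtained from one of these by zero or more steps, each of which takes the direct or skew sum of both members with the same permutation on the same side. An interval is {\it clean\/} if it does not contain both members of any duplication.

\begin{theorem}\label{shell}
For an interval $[x,y]$ of separable permutations, the following are equivalent.
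\begin{enumerate}
\item It is shellable.
\item It has no disconnected subinterval of rank at least three.
\item It is clean.
\end{enumerate}
\end{theorem}

The equivalence of (1) and (2) is the conjecture in~\cite{mst}. It is well known that (1) implies (2), because shellability passes to subintervals~\cite[Proposition 4.2]{bjo:scp} and a shellable complex of positive dimension is connected. If $(\alpha,\beta)$ is a duplication, then $B(ee)\ge t^2e$ and~\eqref{ineq}, applied to both operations, give $B(\beta)\ge t^2\alpha$. So $[\alpha,\beta]$ is disconnected and has rank at least three. Thus (2) implies (3).

To prove that (3) implies (1) we need to shell more general objects. A {\it chain from $x$ to $y$\/} is a set $\{x=x_0<x_1<\cdots<x_m=y\}$ with $m\ge0$. Let $\cF$ be a family of such chains. An ordered partition $\cF=\cF_1\sqcup\cdots\sqcup\cF_s$ is {\it monotone\/} if
$$
F\in\cF_i,\quad G\in\cF_j,\quad F\subseteq G\qquad\Longrightarrow\qquad i\le j.
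$$
Call $\cF$ {\it shellable\/} if it has a monotone partition into zero or more blocks of the form $\{F\ |\ R\subseteq F\subseteq C\}$, where $C$ is a maximal chain of $[x,y]$. For the family of all chains, the chains $C$ then form a shelling of $\De(x,y)$ whose minimal new faces are given by the sets $R$.

If $\cF$ is a family of chains from $x$ to $x'$, and $\cG$ is one from $x'$ to $y$, where $x<x'<y$, then define
\begin{align*}
\cF\bullet\cG&=\{F\cup G\ |\ F\in\cF,\ G\in\cG\},\\
\cF\circ\cG&=\{H,\ H-\{x'\}\ |\ H\in\cF\bullet\cG\}.
\end{align*}

\begin{lemma}[Gluing Lemma]\label{glue}
A family with a monotone partition into shellable families is shellable. If $\cF$ and $\cG$ are shellable, then so are $\cF\bullet\cG$ and $\cF\circ\cG$.
\end{lemma}
\begin{proof}
For the first claim, concatenate the lists of blocks. For the second, either product of two blocks is a block, and we order the pairs of blocks lexicographically.
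\end{proof}

A {\it guard\/} is one of the eight maps
$$
x\mapsto c\oplus x,\ \ x\oplus c\quad(c=1,21),\qquad\quad
x\mapsto c\ominus x,\ \ x\ominus c\quad(c=1,12).
$$
We also allow the {\it trivial guard}. Its value is a symbol $\infty$, of infinite size, which lies below no permutation. A step $x'<x''$ is {\it $g$-tight\/} if $g(x')\not\le x''$. Let $T_g(x,y)$ be the family of chains from $x$ to $y$ in which every step is $g$-tight. Tight chains were introduced in~\cite{bjjs} to compute $\mu$ by sign-reversing involutions.

Write $\io_k=12\ldots k$, with $\io_0=\ep$. For $\io_k<y$ split
$$
T_g(\io_k,y)=N_g(\io_k,y)\sqcup I_g(\io_k,y),
$$
where a chain lies in $I_g$ if its element $x_1$ is an increasing permutation and in $N_g$ if not. Let $\Gamma$ consist of the trivial guard and the four guards $21\oplus x$, $x\oplus21$, $1\ominus x$, $x\ominus1$. The values of these four on nonempty permutations are never increasing.

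\begin{theorem}\label{tight}
Let $[x,y]$ be a clean interval of separable permutations.
\begin{enumerate}
\item The family $T_g(x,y)$ is shellable for every guard $g$.
\item If $x=\io_k<y$ with $k\ge1$, and $g\in\Gamma$, then $N_g(x,y)$ and $I_g(x,y)$ are shellable.
\end{enumerate}
\end{theorem}

The first part for the trivial guard is the remaining implication of Theorem~\ref{shell}.

\section{A shelling for separable permutations}
\label{ssp}

We prove Theorem~\ref{tight} by induction on $|y|$. In rank at most one there is only one chain, and it is maximal. So throughout this section $[x,y]$ is clean of rank at least two, and the theorem is assumed for all smaller tops.

Since $y$ is separable, it decomposes under one of $\oplus$ and $\ominus$. We write that operation as concatenation, use the words ``letter'' and ``suffix'' accordingly, and fix $y=vz$ with $v,z\ne\ep$. A nontrivial guard is {\it parallel\/} if it uses this operation and {\it transverse\/} if it uses the other one. Say that $(g,x)$ is in {\it standard position\/} if one of the following holds:
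\begin{enumerate}
\item $g$ is trivial;
\item $g$ is parallel and of the form $x'\mapsto cx'$;
\item $g$ is transverse, $x\ne\ep$, and $g(x)\not\le v$.
\end{enumerate}
Standard position persists when $x$ is increased.

Rotating permutation diagrams by a half turn is an automorphism of pattern containment. It reverses the order of the summands in either kind of sum. So it preserves cleanness, the set of guards, the set $\Gamma$, and each $\io_k$.

\begin{lemma}[Position Lemma]\label{pos}
If $|g(x)|\ge3$ then, after a rotation if necessary, $(g,x)$ is in standard position.
\end{lemma}
\begin{proof}
Only transverse guards need comment. For these $x\ne\ep$, and $e=g(x)$ is a letter because it decomposes under the other operation. If both $e\le v$ and $e\le z$, then $[x,y]$ contains the duplication $(e,ee)$. So one of these inequalities fails, and rotation exchanges them.
\end{proof}

Given a chain $F=\{x_0<\cdots<x_m=y\}$, we define factorizations $x_i=p_iq_i$ from the top down. Put $(p_m,q_m)=(v,z)$, and let $q_{i-1}$ be the longest suffix of $x_{i-1}$ with $q_{i-1}\le q_i$. Then $p_{i-1}\le p_i$ by~\eqref{split}. So the pairs $(p_i,q_i)$ form a chain in $[\ep,v]\times[\ep,z]$, which we call the {\it lift\/} of $F$. This is the decomposition into {\it heads\/} $p_i$ and {\it tails\/} $q_i$ used in~\cite{bjjs}. For chains ending at $y$ it has the following property:
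\begin{equation}\label{tails}
\parbox{0.8\textwidth}{if $F\subseteq G$ and $x'\in F$, then the tail of $x'$ in $G$ is a suffix of its tail in $F$.}
\end{equation}
Indeed, let $x''$ follow $x'$ in $F$. The tail of $x'$ in $G$ is below the tail of $x''$ in $G$. By downward induction it is below the tail of $x''$ in $F$, and~\eqref{tails} follows by maximality.

We now transfer $g$ to the two coordinates. Let $g'=g$ if $g$ is parallel, and let $g'$ be trivial otherwise. Let $g_\ep=g$. If $p\ne\ep$ has last letter $e$, let $g_p$ be the guard $q\mapsto eq$ when $|e|\le2$, and the trivial guard when $|e|\ge3$.

\begin{lemma}[Lift Lemma]\label{lift}
In standard position, lifting is a bijection from $T_g(x,y)$ to the chains in $[\ep,v]\times[\ep,z]$ which run from a cut of $x$ to $(v,z)$ and whose steps $(p,q)<(p',q')$ all satisfy
\begin{equation}\label{step}
g'(p)\not\le p'\qquad\mbox{and}\qquad g_p(q)\not\le q'.
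\end{equation}
\end{lemma}
\begin{proof}
Consider a step with $pq\ge x$. The word $q$ is the longest suffix of $pq$ below $q'$ exactly when either $p=\ep$, or $eq\not\le q'$ for the last letter $e$ of $p$. If $|e|\ge3$ this is automatic, for otherwise $(pq,peq)$ would be a duplication in $[x,y]$. So lifts are characterized by the second condition of~\eqref{step} at the steps with $p\ne\ep$.

It remains to decide when a step of a lift is $g$-tight. Suppose $g$ is parallel, so that $g(pq)=cpq$. A suffix of $cpq$ which lies below $q'$ is either a suffix of $q$ or, if $p=\ep$, the whole word $cq$. So by~\eqref{split}, $g(pq)\le p'q'$ exactly when $g(p)\le p'$, or when $p=\ep$ and $g(q)\le q'$.

If $g$ is transverse, then $g(pq)$ is a letter which is not below $p'$. So it is below $p'q'$ exactly when it is below $q'$, and this forces $p=\ep$. If $g$ is trivial there is nothing to check. In every case we obtain the remaining conditions in~\eqref{step}.
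\end{proof}

Call a step {\it horizontal\/} if it changes only $p$ and {\it vertical\/} if it changes only $q$. {\it Complete\/} a lift by inserting $(p,q')$ into each step $(p,q)<(p',q')$ which changes both. The completed chain breaks into maximal horizontal and vertical {\it segments}. Their endpoints, listed from the bottom up, form the {\it skeleton\/} of the original chain. An interior point of the skeleton is a {\it free corner\/} if it ends a vertical segment and a {\it forced corner\/} if it ends a horizontal one. Every inserted point is a free corner. A {\it class\/} is a nonempty set consisting of all chains in $T_g(x,y)$ with a given skeleton.

\begin{lemma}[Skeleton Lemma]\label{skel}
Let $(g,x)$ be in standard position.
\begin{enumerate}
\item The classes can be ordered to form a monotone partition of $T_g(x,y)$.
\item Each class is an iterated product, using $\circ$ at the free corners and $\bullet$ at the forced ones. A horizontal segment from $(p,q)$ to $(p',q)$ contributes the factor $T_{g'}(p,p')$, multiplied on the right by $q$. A vertical segment from $(p,q)$ to $(p,q')$ contributes $T_{g_p}(q,q')$, multiplied on the left by $p$.
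\item The intervals $[p,p']$ and $[q,q']$ which occur are clean and have tops smaller than $y$.
\end{enumerate}
\end{lemma}
\begin{proof}
The points $(|p|,|q|)$ of the skeleton of $F$ determine a lattice path. For $|x|\le r\le|y|$, let $s_F(r)$ be the second coordinate of the point on this path whose coordinates sum to $r$. Thus
$$
s_F(r)=\min\{r-|p_{i-1}|,\ |q_i|\}\qquad\mbox{for $|x_{i-1}|\le r\le|x_i|$.}
$$
Suppose $F\subseteq G$. Both coordinates weakly increase along the path of $G$. So for $r$ in the same range, \eqref{tails} gives $r-s_G(r)\ge|p_{i-1}|$ and $s_G(r)\le|q_i|$. Hence $s_G\le s_F$.

If $s_G=s_F$, then each element of $F$ has the same head and tail in both chains, since a factorization is determined by its sizes. The endpoints and forced corners for $F$ belong to the lift of $F$, so they agree with those for $G$. A free corner is determined by its two neighbors in the skeleton, so the skeletons are equal. Therefore listing the classes by decreasing $\sum_r s_F(r)$, with ties broken arbitrarily, proves~(1).

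The chains with a given completion are obtained from it by deleting any set of free corners. A step $(p,q)<(p',q')$ changing both coordinates satisfies~\eqref{step} exactly when the two steps through $(p,q')$ do. On a horizontal step only the first condition of~\eqref{step} can fail, and on a vertical step only the second. So (2) follows from the Lift Lemma.

Finally, multiplying a duplication in $[p,p']$ by $q$, or one in $[q,q']$ by $p$, would give a duplication in $[x,y]$. Since $p'\le v$ and $q'\le z$, we have (3).
\end{proof}

Multiplication by a fixed permutation is injective and preserves covers, so it preserves shellability of families. Induction and the Gluing Lemma now give the following criterion in standard position.
\begin{equation}\label{crit}
\parbox{0.8\textwidth}{A subfamily of $T_g(x,y)$ is shellable if its intersection with each class is empty, is the whole class, or is obtained by shrinking the first factor to a shellable subfamily.}
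\end{equation}
We will apply this to conditions on the first step $(p_0,q_0)<(p_1,q_1)$ of the lift. If the first segment is horizontal, then $q_1=q_0$ and $p_1$ is the second element of the chain chosen in the first factor. If it is vertical, then $q_1$ is the second element of that chain, whether or not the corner is deleted.

We finish the induction with three propositions, one for each of $N_g$, $I_g$ and $T_g$.

\begin{proposition}\label{propN}
If $x=\io_k$ with $k\ge1$, and $g\in\Gamma$, then $N_g(x,y)$ is shellable.
\end{proposition}
\begin{proof}
If $|g(x)|\le2$ then $g(x)=21$ and the family is empty. So we may assume standard position. Let $p^*=21$ if the operation is $\oplus$, and $p^*=1$ if it is $\ominus$. Note that a parallel $g$ must be left multiplication by $p^*$. Let
$$
q^*=\begin{cases}\io_{k-1}&\mbox{if the operation is $\oplus$ and $g$ is not parallel,}\\ \io_k&\mbox{otherwise.}\end{cases}
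$$
Partition $N_g(x,y)$ into three parts according to the tail $q_1$:
\begin{align*}
\cN_1&:\ \mbox{$q_1\ge q^*$ and $q_1$ is not increasing,}\\
\cN_2&:\ \mbox{$q_1\ge q^*$ and $q_1$ is increasing,}\\
\cN_3&:\ q_1\not\ge q^*.
\end{align*}
By~\eqref{tails}, passing to a subchain can only raise $q_1$. So this partition is monotone, and it suffices to shell each part. As $q^*$ is a suffix of $x$, the condition $q_1\ge q^*$ is equivalent to $q_0\ge q^*$, which depends only on the class.

The cuts of $x$ have the form $(\io_i,\io_{k-i})$. For $\ominus$ we must have $i=0$ or $i=k$, since $x$ is then a letter. Suppose for a moment that $p_0\ne\ep$ and the first segment is vertical. We claim that $x_1$ is not increasing. For $\ominus$ this holds because $p_1$ and $q_1$ are both nonempty. For $\oplus$ we have $q_0<q_1$ and $1\oplus q_0\not\le q_1$ by~\eqref{step}, so even $q_1$ is not increasing.

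Consider a class which meets $\cN_1$. Its first segment is vertical because $q_0$ is increasing. If $p_0=\ep$, the intersection is obtained by shrinking the first factor $T_g(x,q')$ to $N_g(x,q')$. If $p_0\ne\ep$, then $q_0\ge q^*$ forces the operation to be $\oplus$, and the whole class lies in $\cN_1$ by the previous paragraph. So $\cN_1$ is shellable by induction and~\eqref{crit}.

A class which meets $\cN_3$ has $p_0\ne\ep$. If its first segment is vertical, then the whole class lies in $\cN_3$ by the claim. If it is horizontal, then $x_1=p_1q_0$ is increasing exactly when $p_1$ is. So the intersection is obtained by shrinking the first factor to $N_{g'}(p_0,p')$. Since $g'\in\Gamma$, we see that $\cN_3$ is shellable too.

Now suppose $\cN_2$ is nonempty. Its chains have $q_1$ increasing and $p_1q_1$ not, so $p_1\ge p^*$. If $g$ were parallel we would get $g(x)=p^*q^*\le x_1$, contrary to tightness. So $g$ is trivial or transverse. Then $x^*=p^*q^*$ is $21\oplus\io_{k-1}$ or $1\ominus\io_k$. It covers $x$, is not increasing, and is less than $y$ because the rank is at least two.

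Take any $(p,q)$ with $(p^*,q^*)\le(p,q)\le(v,z)$ and $q$ increasing. Then
\begin{enumerate}
\item[(i)] $q^*$ is the longest suffix of $x^*$ below $q$, and
\item[(ii)] $g(x)\not\le pq$, and hence $g(x^*)\not\le pq$.
\end{enumerate}
For (i), the only longer suffix is $x^*$ itself. For (ii) with $g$ transverse, $g(x)$ is a letter which is neither increasing nor below $v$.

Let $\cL$ consist of the chains in $T_g(x^*,y)$ whose lifts begin at $(p^*,q^*)$. Write $\cL=\cL'\sqcup\cL''$, where a chain is in $\cL''$ if the tail of its second element is increasing. By (i) and (ii), the chains of $\cN_2$ which contain $x^*$ are exactly those obtained by adding $x$ to a chain of $\cL$. Likewise, those which omit $x^*$ are exactly those obtained by replacing $x^*$ with $x$ in a chain of $\cL''$. So if $\cG$ is the family whose only chain is $\{x<x^*\}$, then
$$
\cN_2=(\cG\bullet\cL')\sqcup(\cG\circ\cL'').
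$$
This partition is monotone by~\eqref{tails}.

It remains to apply~\eqref{crit} to $\cL'$ and $\cL''$ inside $T_g(x^*,y)$. A class in $\cL$ whose first segment is horizontal lies in $\cL''$. Any other class in $\cL$ has first factor $T_h(q^*,q')$, where $h=g_{p^*}$ belongs to $\Gamma$. If $q^*=\ep$ then $h(q^*)=21$, and again the class lies in $\cL''$. Otherwise its intersections with $\cL'$ and $\cL''$ are obtained by shrinking this factor to $N_h(q^*,q')$ and $I_h(q^*,q')$. Both are shellable by induction. So $\cN_2$ is shellable by the Gluing Lemma.
\end{proof}

\begin{proposition}\label{propI}
Let $x=\io_k$ and $g\in\Gamma$, and suppose that $k\ge1$ or $g(x)=21$. Then $I_g(x,y)$ is shellable.
\end{proposition}
\begin{proof}
The hypotheses make every step between increasing elements of $[x,y]$ tight. Let $\cG_l$ be the family of all chains from $\io_k$ to $\io_l$. It is a single block, because $[\io_k,\io_l]$ is totally ordered. If $y=\io_l$ then $I_g(x,y)=\cG_l$. Otherwise, grouping chains by their largest increasing element gives
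$$
I_g(x,y)=\bigsqcup_{l>k,\ \io_l<y}\cG_l\bullet N_g(\io_l,y).
$$
This is monotone when listed by increasing $l$. Now use Proposition~\ref{propN} and the Gluing Lemma.
\end{proof}

\begin{proposition}\label{propT}
The family $T_g(x,y)$ is shellable for every guard $g$.
\end{proposition}
\begin{proof}
If $|g(x)|\ge3$, use the Position Lemma and~\eqref{crit}. If $g(x)=1$, the family is empty. If $g(x)=21$, then $x$ is $\ep$ or $1$, the guard lies in $\Gamma$, and tightness forces $x_1$ to be increasing. So $T_g(x,y)=I_g(x,y)$ and Proposition~\ref{propI} applies. Finally, the case $g(x)=12$ reduces to the previous one by reversing the order of the values in every permutation. This symmetry exchanges $\oplus$ and $\ominus$, and preserves size, cleanness and the set of guards.
\end{proof}

This completes the proof of Theorem~\ref{tight}, and with it that of Theorem~\ref{shell}.

\section{Comments and open problems}
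\label{cop}

\subsection{The full poset of permutations}

Wilf's question~\cite{wil} about the M\"obius function of arbitrary intervals of permutations is not settled by our results. Theorem~\ref{main} reduces its topological version to intervals whose top is neither a direct nor a skew sum, and says nothing about those. Separability cannot simply be dropped from Theorem~\ref{shell}: the interval $[123,3416725]$ is not shellable although it has no disconnected subinterval of rank at least three~\cite{mst}. We do not know whether it can be dropped from the first assertion of Corollary~\ref{sep}.

\begin{question}
Is every interval of permutations homotopy equivalent to a wedge of spheres?
\end{question}

Questions of this kind go back to~\cite{bjjs}. For words, Theorem~\ref{main} gives a complete answer. Every interval of $P^*$ is a wedge of spheres if and only if the same is true of $P$ with a minimum adjoined.

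\subsection{Lexicographic shellability}

The shellings found in~\cite{mst} for compositions come from dual CL-labelings. Ours sorts the maximal chains first by the area of a lattice path, and we have not derived it from a labeling.

\begin{question}
Is every clean interval of separable permutations CL-shellable or dual CL-shellable?
\end{question}

\begin{small}
\begin{thebibliography}{99}

\bibitem{bjo:scp} {\sc Bj\"orner, A.} Shellable and Cohen-Macaulay partially ordered sets. {\it Trans. Amer. Math. Soc. 260\/} (1980), 159--183.

\bibitem{bjo:mfs} {\sc Bj\"orner, A.} The M\"obius function of subword order. In {\it Invariant Theory and Tableaux}, IMA Vol. Math. Appl. 19. Springer, 1990, 118--124.

\bibitem{bjo:tm} {\sc Bj\"orner, A.} Topological methods. In {\it Handbook of Combinatorics}. Elsevier, 1995, 1819--1872.

\bibitem{bs} {\sc Bj\"orner, A., and Sagan, B. E.} Rationality of the M\"obius function of a composition poset. {\it Theoret. Comput. Sci. 359\/} (2006), 282--298.

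\bibitem{bjjs} {\sc Burstein, A., Jel\'{\i}nek, V., Jel\'{\i}nkov\'a, E., and Steingr\'{\i}msson, E.} The M\"obius function of separable and decomposable permutations. {\it J. Combin. Theory Ser. A 118\/} (2011), 2346--2364.

\bibitem{msa} {\sc McNamara, P. R. W., and Sagan, B. E.} The M\"obius function of generalized subword order. {\it Adv. Math. 229\/} (2012), 2741--2766.

\bibitem{mst} {\sc McNamara, P. R. W., and Steingr\'{\i}msson, E.} On the topology of the permutation pattern poset. {\it J. Combin. Theory Ser. A 134\/} (2015), 1--35.

\bibitem{qui} {\sc Quillen, D.} Homotopy properties of the poset of nontrivial $p$-subgroups of a group. {\it Adv. Math. 28\/} (1978), 101--128.

\bibitem{sv} {\sc Sagan, B. E., and Vatter, V.} The M\"obius function of a composition poset. {\it J. Algebraic Combin. 24\/} (2006), 117--136.

\bibitem{smi} {\sc Smith, J. P.} On the M\"obius function and topology of general pattern posets. arXiv:1705.08676.

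\bibitem{tom} {\sc Tomie, M.} A generalization of the Chebyshev polynomials and nonrooted posets. {\it Int. Math. Res. Not.\/} (2010), 856--881.

\bibitem{wal} {\sc Walker, J. W.} Canonical homeomorphisms of posets. {\it European J. Combin. 9\/} (1988), 97--107.

\bibitem{wil} {\sc Wilf, H. S.} The patterns of permutations. {\it Discrete Math. 257\/} (2002), 575--583.

\end{thebibliography}
\end{small}

\end{document}
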